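\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,numbers]{natbib}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Nor}{No}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{\bf A Short Proof of the Mixing Bounds for MCMC with Imbalanced Categorical Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When one outcome in a large binary data set is rare, the usual data augmentation samplers mix very slowly, whereas random walk Metropolis remains efficient. Johndrow, Smith, Pillai and Dunson proved this for logit and probit models with one success in $n$ trials. We give a short proof of their two main theorems, with better powers of $\log n$ in every bound. All three samplers are analyzed through one number, the maximum of the posterior density, which is bounded by the same calculation for both links. The proof uses no drift or minorization condition, no Cheeger or isoperimetric inequality, and no moment or tail estimate for the latent variables. Its tools are integration by parts and the Cauchy--Schwarz inequality.
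\end{abstract}

\section{Introduction}

Rare outcomes are common in large data sets, and they can make a dependable Markov chain Monte Carlo (MCMC) algorithm nearly useless. The best known examples are the data augmentation (DA) samplers of Albert and Chib \cite{albert1993} for the probit link and of Polson, Scott and Windle \cite{polson2013} for the logit link. Johndrow, Smith, Pillai and Dunson \cite{jspd} explained the failure in the infinitely imbalanced regime of Owen \cite{owen2007}. With one success in $n$ trials, they showed that both samplers have conductance at most $n^{-1/2}$ up to logarithmic factors, and that a simple Metropolis algorithm has spectral gap at least of order $(\log n)^{-3}$. Their explanation is that DA takes steps much shorter than the width of the posterior.

The explanation takes a sentence, but the proofs in \cite{jspd} are long. The Metropolis bound needs a Lyapunov function, a two-step minorization, and the convergence theorems of \cite{rosenthal1995,roberts1997}. Each DA sampler has its own analysis of the posterior bulk and tails, followed by a concentration argument for the latent variables. The probit case also needs expansions of the normal quantile function. The aim of this article is a proof about as direct as the explanation.

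Later work has shortened parts of the argument. The mean squared step of a stationary DA chain is twice the average conditional variance of the parameter \cite{liu1994,lwk1994}. Duan, Johndrow and Dunson \cite{duan2018} used this fact to design better samplers; for logistic regression they note that the average has no closed form, and work with the conditional precision instead. The result closest to ours is that of Ascolani and Zanella \cite[Proposition 8]{az}. For the intercept-only probit model with all responses equal, they compare the conditional and posterior variances to obtain a $\chi^2$ mixing time of order at least $n/\log n$. To recover the DA theorem of \cite{jspd} by that route, one must still bound the posterior variance with one success for each link, handle the random conditional variance of the P\'olya-Gamma sampler, and pass from the spectral gap to the conductance by the harder half of Cheeger's inequality \cite{lawler1988}. For Metropolis, Johndrow and Smith \cite{js2018} treat unimodal targets by combining drift conditions, paths and couplings. Conductance methods apply to log-concave targets \cite{jarner2004,alpw2024,sz2025}. The recent bounds in \cite{alpw2024,sz2025} rest on isoperimetry and Cheeger's inequality, and concern Gaussian proposals, for which the spectrum is nonnegative.

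Our proof avoids these tools through four observations.
\begin{enumerate}
\item The $n-1$ failures can only decrease the derivative of the log posterior. Discarding them gives a one-line bound on the maximum $M$ of the posterior density, for both links.
\item Averaging over all half-lines shows that the conductance is at most $6M$ times the mean step length.
\item In the P\'olya-Gamma sampler, the conditional mean of the parameter is a fixed multiple of its conditional variance. The mean squared step can therefore be read off from the posterior mean.
\item For Metropolis, expanding one square on a central interval and another on its complement controls both ends of the spectrum together.
\end{enumerate}
Several ingredients are not new. The step size identity is credited above. The Gaussian decay of the posterior away from its mode is used in \cite{jspd}, and the accompanying second moment bound is standard for strongly log-concave densities. Integrating over cuts is the familiar co-area device. Absorbing a tail term into a local Poincar\'e inequality is in the spirit of Bakry, Barthe, Cattiaux and Guillin \cite{bbcg2008}. Everything we use is proved here, apart from the standard construction of the samplers.

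Section \ref{sec:problem} describes the model and the algorithms. Section \ref{sec:theory} states the results and gives some intuition, and Section \ref{sec:discussion} discusses their scope. The proofs are in the Appendix.

\section{Motivating problem}\label{sec:problem}

Fix $B>0$, let $n\ge3$, and suppose that $Y=1$ is observed in the model
\begin{equation}\label{eq:model}
Y\mid\theta\sim\mathrm{Binomial}(n,G(\theta)),\qquad \theta\sim\Nor(0,B).
\end{equation}
Here $G(\theta)=e^\theta/(1+e^\theta)$ for the logit link, and $G=\Phi$ is the standard normal distribution function for the probit link. The posterior $\Pi$ has density
\begin{equation}\label{eq:post}
p(\theta)\propto G(\theta)\{1-G(\theta)\}^{n-1}e^{-\theta^2/(2B)},
\qquad\text{and we put}\quad M=\max_\theta p(\theta).
\end{equation}

The \emph{Metropolis} algorithm with half-width $h$ moves from $x$ by proposing $y\sim\mathrm{Uniform}(x-h,x+h)$ and accepting with probability $\min\{1,p(y)/p(x)\}$.

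A \emph{data augmentation} sampler starts from a joint law for $(\theta,\omega)$ with $\theta$-marginal $\Pi$. It draws $\omega$ given the current $\theta$, and then a new $\theta$ given $\omega$. We need only the second conditional distribution. For the Albert and Chib sampler \cite{albert1993}, $\omega$ is a sum of $n$ truncated normal variables and
\begin{equation}\label{eq:ac}
\theta\mid\omega\sim\Nor(v\omega,\,v),\qquad v=(n+B^{-1})^{-1}.
\end{equation}
For the P\'olya-Gamma sampler \cite{polson2013}, $\omega>0$ and
\begin{equation}\label{eq:pg}
\theta\mid\omega\sim\Nor\big((1-n/2)v,\,v\big),\qquad v=(\omega+B^{-1})^{-1}.
\end{equation}
As in \cite{jspd}, the DA kernel is that of the $\theta$-marginal chain. All three kernels are reversible with respect to $\Pi$.

\section{Theory results}\label{sec:theory}

\subsection{Spectral gap and conductance}

Let $\mc P$ be a $\Pi$-reversible kernel, and let $\Theta_0\sim\Pi$ and $\Theta_1\mid\Theta_0\sim\mc P(\Theta_0,\cdot)$. Write $\Pi f=\int f\,d\Pi$ and $\|f\|^2=\Pi f^2$. The \emph{conductance} is
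\begin{equation}\label{eq:kappa}
\kappa(\mc P)=\inf_{0<\Pi(S)<1}\frac{\pr(\Theta_0\in S,\ \Theta_1\notin S)}{\Pi(S)\{1-\Pi(S)\}}.
\end{equation}
The \emph{spectral gap} $\delta(\mc P)$ is one minus the spectral radius of $\mc P$ on the mean-zero functions in $L^2(\Pi)$, so negative spectrum counts as well. Both conventions agree with \cite{jspd}. Since $\mc P$ is self-adjoint, and $\frac12\E\{f(\Theta_0)\pm f(\Theta_1)\}^2=1\pm\langle f,\mc Pf\rangle$ when $\|f\|=1$, we have
\begin{equation}\label{eq:gap}
\delta(\mc P)=\min_{\pm}\ \inf_{\Pi f=0,\ \|f\|=1}\ \tfrac12\,\E\{f(\Theta_0)\pm f(\Theta_1)\}^2 .
\end{equation}
We write $a_n\lesssim b_n$, or $b_n\gtrsim a_n$, if $a_n\le Cb_n$ for all large $n$, where $C$ depends only on $B$.

\subsection{Main results}

The first theorem shows that Metropolis is fast.

\begin{theorem}\label{thm:mh}
Let $\mc P$ be the Metropolis kernel for \eqref{eq:post} with $h=\log n$. Then
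\[
\delta(\mc P)\gtrsim(\log n)^{-2}\quad\text{for the logit link},\qquad
\delta(\mc P)\gtrsim(\log n)^{-3/2}\quad\text{for the probit link}.
\]
\end{theorem}

This implies Theorem 3.1 of \cite{jspd}, which gives $(\log n)^{-3}$ for the same proposal. The second theorem shows that data augmentation is slow.

\begin{theorem}\label{thm:da}
If $\mc P$ is the P\'olya-Gamma kernel for \eqref{eq:post} with the logit link, then
\[
\kappa(\mc P)\lesssim\frac{(\log n)^{3/2}}{\sqrt n},\qquad
\delta(\mc P)\lesssim\frac{(\log n)^{3}}{n}.
\]
If $\mc P$ is the Albert and Chib kernel for \eqref{eq:post} with the probit link, then
\[
\kappa(\mc P)\lesssim\frac{(\log n)^{1/2}}{\sqrt n},\qquad
\delta(\mc P)\lesssim\frac{\log n}{n}.
\]
\end{theorem}

The conductance bounds imply Theorem 3.2 of \cite{jspd}, in which the powers of $\log n$ are $5.5$ and $2.5$. The spectral gap bounds cost one further line. The last of them is the analogue, with one success, of the rate found in \cite{az}.

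\subsection{Intuition}

It helps to think of $1/M$ as the width of the posterior. A DA step has length about $\sqrt v$, so it covers a fraction $M\sqrt v$ of that width, and this fraction bounds the conductance. A Metropolis proposal is spread over an interval of length $2h$, so it lands in the bulk with probability about $1/(2hM)$, and this probability is the spectral gap.

It remains to see why $M$ is small. The failures contribute the decreasing factor $(1-G)^{n-1}$ to \eqref{eq:post}. They can make the density fall steeply to the right of the mode, but they cannot help it to rise on the left. The rise is due only to the one success and the prior, whose logarithmic derivatives are of order at most $1+|\theta|$. Since $|\theta|$ is typically of order at most $\log n$, the density cannot form a tall peak.

\section{Discussion}\label{sec:discussion}

The proofs separate a calculation about the posterior, Lemma \ref{lem:post}, from two general inequalities about algorithms, Lemmas \ref{lem:mh} and \ref{lem:da}. The general inequalities do not involve the binomial likelihood and can be used for other scalar parameters. The only property of the latent variables that enters is the form of \eqref{eq:ac} and \eqref{eq:pg}.

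Little is lost by arguing this simply. Appendix \ref{app:sharp}, which is not needed for the theorems, shows that the Metropolis inequality is asymptotically exact, and that treating the logit link separately improves its logarithmic factors further. There are two limitations. The arguments are one-dimensional, so they do not cover the regression and hierarchical models studied numerically in \cite{jspd}. Also, the explicit Metropolis bound is informative only when $\log n>12\sqrt B$, so for diffuse priors it should be read as an asymptotic statement, like the original.

\appendix
\section*{Appendix}

\section{Preliminary calculations}

Put $L=\log n$ for the logit link and $L=\sqrt{2\log n}$ for the probit link. Both links have the following standard properties:
\begin{equation}\label{eq:link}
\log G\text{ is concave},\qquad G(-L)\le\frac1n,\qquad
\frac{G'(\theta)}{G(\theta)}\le1+|\theta|\quad\text{for }\theta\le0.
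\end{equation}
For the logit link they are immediate from $G'/G=1-G$ and $G(-L)=1/(n+1)$. For the probit link, let $\phi=\Phi'$. The first holds because $(\log\Phi)''=-\phi\,\Phi^{-2}\int_{-\infty}^\theta\Phi$. The second is the bound $\Phi(-x)\le e^{-x^2/2}$ for $x\ge0$. The third follows by integrating $\{\phi/(1-\theta)\}'=\phi\,(1-\theta+\theta^2)/(1-\theta)^2\le\phi$ from $-\infty$ to a point $\theta\le0$. Since $1-G(\theta)=G(-\theta)$, the function $\log(1-G)$ is also concave.

\begin{lemma}[The posterior]\label{lem:post}
The density $p$ has a unique mode $m$, and
\begin{equation}\label{eq:decay}
p(x)\le e^{-(x-y)^2/(2B)}\,p(y)\qquad\text{whenever $y$ lies between $m$ and $x$}.
\end{equation}
Moreover, for $\theta\sim\Pi$ we have $\E|\theta|\lesssim L$ and $M\lesssim L$.
\end{lemma}

\begin{proof}
The score is
\[
s=(\log p)'=\frac{G'}{G}\cdot\frac{1-nG}{1-G}-\frac\theta B .
\]
By \eqref{eq:link}, $s'\le-1/B$ and $s(-L)>0\ge s(0)$. Hence $s$ has a unique zero $m\in[-L,0]$, and
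\begin{equation}\label{eq:score}
(\theta-m)\,s(\theta)\le-(\theta-m)^2/B .
\end{equation}
If $m\le y\le x$, then $s(\theta)\le-(\theta-y)/B$ on $[y,x]$, and integrating gives \eqref{eq:decay}. The case $x\le y\le m$ is symmetric. Next, multiply \eqref{eq:score} by $p$ and integrate by parts, noting that $p$ has Gaussian tails:
\[
\E(\theta-m)^2\le-B\int(\theta-m)\,p'(\theta)\,d\theta=B .
\]
Thus $\E|\theta|\le L+\sqrt B$. Finally, $(1-nG)/(1-G)\le1$, so \eqref{eq:link} gives $s(\theta)\le1+(1+B^{-1})|\theta|$ for $\theta\le0$. Therefore
\[
M=\int_{-\infty}^m s(\theta)\,p(\theta)\,d\theta\le1+(1+B^{-1})\,\E|\theta|\lesssim L.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:mh}}

\begin{lemma}[Metropolis]\label{lem:mh}
For any positive density $p$ satisfying \eqref{eq:decay}, with maximum $M$, the Metropolis kernel with half-width $h$ has
\[
\delta(\mc P)\ge\frac{1-12\sqrt B/h}{2hM+16}.
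\]
\end{lemma}

\begin{proof}
Translate so that $m=0$, and put $I=[-h/2,h/2]$ and $\epsilon=6\sqrt B/h$. For $f\in L^2(\Pi)$ and a fixed choice of sign, define
\[
D=\iint_{|x-y|\le h}\{f(x)\pm f(y)\}^2\min\{p(x),p(y)\}\,dx\,dy,
\qquad \tau=\int_{I^c}f^2p .
\]
Accepted moves give $(\Theta_0,\Theta_1)$ the density $\min\{p(x),p(y)\}/(2h)$ on $\{|x-y|\le h\}$. So the quantity minimized in \eqref{eq:gap} is at least $D/(4h)$, and it suffices to bound $D$ from below.

\smallskip
\noindent\textbf{Part (a): the tails.} Let $x>h/2$, $0\le u\le h/2$ and $y=x-u$. By \eqref{eq:decay}, $\min\{p(x),p(y)\}=p(x)\le e^{-u^2/(2B)}p(y)$, and so
\[
f(x)^2p(x)\le2\{f(x)\pm f(y)\}^2\min\{p(x),p(y)\}+2e^{-u^2/(2B)}f(y)^2p(y).
\]
Integrate over $x$ and $u$, and add the mirror inequality for $x<-h/2$. The point $y$ is positive in the first case and negative in the second, so nothing is counted twice. Since $2\int_0^\infty e^{-u^2/(2B)}du\le3\sqrt B$, we obtain $h\tau/2\le2D+3\sqrt B\,\|f\|^2$, that is,
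\begin{equation}\label{eq:tail}
\tau\le4D/h+\epsilon\|f\|^2 .
\end{equation}
Taking $f\equiv1$ with the minus sign, so that $D=0$, shows that $q=\Pi(I^c)$ is at most $\epsilon$.

\smallskip
\noindent\textbf{Part (b): the center.} Now let $\Pi f=0$ and $\|f\|=1$. By Cauchy--Schwarz, $(\int_Ifp)^2=(\int_{I^c}fp)^2\le q\tau$. Any two points of $I$ are within distance $h$, and $M\min\{p(x),p(y)\}\ge p(x)p(y)$. Hence, for either sign,
\begin{align*}
MD&\ge\iint_{I\times I}\{f(x)\pm f(y)\}^2p(x)p(y)\,dx\,dy
=2(1-q)(1-\tau)\pm2\Big(\int_Ifp\Big)^2\\
&\ge2(1-q)(1-\tau)-2q\tau=2(1-q-\tau).
\end{align*}
Inserting $q\le\epsilon$ and \eqref{eq:tail} gives $(M/2+4/h)D\ge1-2\epsilon$, so $D/(4h)\ge(1-2\epsilon)/(2hM+16)$.
\end{proof}

Take $h=\log n$. The numerator in Lemma \ref{lem:mh} tends to one, and $M\lesssim L$ by Lemma \ref{lem:post}. Thus $\delta(\mc P)\gtrsim1/(L\log n)$, which is Theorem \ref{thm:mh}. \qed

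\section{Proof of Theorem \ref{thm:da}}

\begin{lemma}[Data augmentation]\label{lem:da}
Let $\mc P$ be a DA kernel whose target on $\R$ has a positive continuous density $p\le M$. Let $\bar v=\E\var(\theta\mid\omega)$ under the joint law of $(\theta,\omega)$. Then
\[
\kappa(\mc P)\le6M\sqrt{2\bar v},\qquad \delta(\mc P)\le12M^2\bar v .
\]
\end{lemma}

\begin{proof}
Given the latent variable drawn between them, $\Theta_0$ and $\Theta_1$ are independent draws from the law of $\theta\mid\omega$. So $\E(\Theta_1-\Theta_0)^2=2\bar v$. Let $F$ be the distribution function of $\Pi$. Taking $S=(-\infty,t]$ in \eqref{eq:kappa} gives
\[
\kappa(\mc P)\,F(t)\{1-F(t)\}\le\pr(\Theta_0\le t<\Theta_1).
\]
Multiply by $p(t)\le M$ and integrate over $t$. Since $\int F(1-F)\,dF=1/6$,
\[
\kappa(\mc P)/6\le M\,\E|\Theta_1-\Theta_0|\le M\sqrt{2\bar v}.
\]
For the gap, use the minus sign in \eqref{eq:gap} with $f=\sqrt{12}\,(F-1/2)$, which has mean zero, norm one, and Lipschitz constant at most $\sqrt{12}\,M$.
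\end{proof}

For the Albert and Chib sampler, \eqref{eq:ac} gives $\bar v\le1/n$. For the P\'olya-Gamma sampler, \eqref{eq:pg} says that $\E(\theta\mid\omega)=(1-n/2)\var(\theta\mid\omega)$. Taking expectations and using Lemma \ref{lem:post},
\[
\bar v=\frac{-\E\theta}{n/2-1}\lesssim\frac{\log n}{n}.
\]
Substituting these bounds and $M\lesssim L$ into Lemma \ref{lem:da} proves Theorem \ref{thm:da}. \qed

\smallskip
The same conductance bounds hold for the chain on pairs $(\theta,\omega)$, because the argument uses only the sets $\{\theta\le t\}$.

\section{Two refinements}\label{app:sharp}

\noindent\textbf{The Metropolis gap.} Let $S$ be an interval of length $|S|$ centered at $m$. Accepted moves have density at most $p(y)/(2h)$, so $\pr(\Theta_0\in S,\Theta_1\notin S)\le|S|/(2h)$. Apply \eqref{eq:gap} with the minus sign to the standardized indicator of $S$, and let $|S|\to0$. This gives $\delta(\mc P)\le1/(2hM)$. Integrating \eqref{eq:decay} with $y=m$ gives $M\ge(2\pi B)^{-1/2}$. Combined with Lemma \ref{lem:mh}, these bounds show that for $h=\log n$ and either link,
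\[
\delta(\mc P)=\frac{1+o(1)}{2M\log n}.
\]

\noindent\textbf{The logit link.} Here $s=1-nG-\theta/B$, so $nG(m)=1-m/B$. For $\theta\le m$,
\[
-s'(\theta)\le nG(m)+B^{-1}\le K:=1+(1+\log n)/B .
\]
Hence $p(\theta)\ge Me^{-K(\theta-m)^2/2}$ for $\theta\le m$, and integrating gives $M\le\sqrt K\lesssim\sqrt{\log n}$. Lemmas \ref{lem:mh} and \ref{lem:da} then give $\delta\gtrsim(\log n)^{-3/2}$ for Metropolis, and $\kappa\lesssim(\log n)/\sqrt n$ and $\delta\lesssim(\log n)^2/n$ for the P\'olya-Gamma sampler.

\end{document}
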